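\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\piQ}{\pi^{\Q}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\trunc}[2]{\Vert #1\Vert_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Converse to the Univalence Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the univalence principle, no property separates two equivalent structures.
We study the converse for the first-order language that quantifies over the elements of a structure and their iterated identifications.
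In the simplicial model, we prove that a finite structure of any finite diagram signature is determined among finite structures by its first-order theory, provided that the components of its sorts have finite fundamental groups and nonzero Euler characteristics.
Neither proviso can be dropped.

We also describe exactly how the converse fails for simply connected truncated types of finite type with positive weights, a class that contains all the formal ones.
Two such types $X$ and $Y$ have the same theory if and only if $X\times K\simeq Y\times K$ for a finite product $K$ of Eilenberg--Mac Lane spaces $K(\Z,k)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From invariance to recognition}

Can a structure be recognized from the statements that hold in it?
Ahrens, North, Shulman and Tsementzis~\cite{ANST} proved that equivalent univalent structures of any signature are identified, and therefore share all their properties.
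The converse would read:
\begin{quote}
\emph{Structures that cannot be told apart are equivalent.}
\end{quote}
If every property is admitted, this says nothing, because being equivalent to a given structure is a property.
It acquires content when we admit only the structure's own language.
We take that language to be Makkai's first-order logic with dependent sorts~\cite{Makkai}, with the iterated identity types counted among the sorts.

For finite structures built from sets, the converse is immediate: one sentence lists the elements and their relations, and says that there are no others.
A finite \emph{space-based} structure is built from finitely many cells, and usually has infinitely many higher identifications.
A sentence can still list the cells, but it has no evident way to say that they generate everything.
For the $2$-sphere it would have to single out the generators of $\pi_2(S^2)=\Z$, which the language of groups cannot do.

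\subsection{The Euler characteristic and cancellation}

Our first result, Theorem~\ref{A}, is that the converse nevertheless holds for finite structures of every finite signature, as long as the components of their sorts have finite fundamental groups and nonzero Euler characteristics.
For instance, the homotopy type of a closed simply connected $4$-manifold is determined by its first-order theory, although it need not be determined by its localizations at all primes.

In Euler characteristic zero the converse can fail.
The Lie group $Sp(2)$ has the same theory as a manifold that is not homotopy equivalent to it.
Our second result, Theorem~\ref{B}, explains such failures for types with positive weights: two truncated types have the same theory exactly when they become equivalent after multiplication by Eilenberg--Mac Lane spaces.

Both proofs start from the Whitehead products in the mapping spaces $\Map(E,X)$, for finite $E$.
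These are definable bilinear maps, and a bilinear map defines a ring of scalars.
On the part of $\pi_*(X)$ that these rings reach, a formula can express that given elements generate.
We then use rational homotopy theory to control the remaining classes, which we call \emph{inert}.

\subsection{Limitations and comparison to other work}

We work classically, in the simplicial model, and do not claim that our arguments can be carried out inside type theory.
We do not address the questions about completions and infinite height raised in~\cite{ANST}.
Our classification leaves open the simply connected finite complexes that lack positive weights and are also exceptional in the sense of Definition~\ref{exceptional}.

The language we use is an instance of the homotopy languages of Bardomiano Mart\'inez and Henry~\cite{BH}, who prove invariance under equivalence.
Tsementzis~\cite{Tsementzis} and Helfer~\cite{Helfer} study related logics.
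We know of no earlier classification of simply connected types by their theories in such a language.

The closest precedent is in group theory.
Oger~\cite{Oger} proved that finitely generated nilpotent groups $G$ and $H$ are elementarily equivalent if and only if $G\times\Z\cong H\times\Z$.
Oger and Sabbagh~\cite{OS} determined which of these groups are prime models of their theories.
Theorems~\ref{B} and~\ref{A} are modelled on these two results.
The ring of scalars of a bilinear map is due to Myasnikov~\cite{Myasnikov}, and Lemma~\ref{bilinear} adapts its use in~\cite{MS}.

In topology, Manin~\cite{Manin} relates the decidability of extension problems, which are existential statements of our language, to bilinear maps and to actions of Eilenberg--Mac Lane spaces.
Our estimates on inert classes follow the pattern of results on evaluation subgroups by Gottlieb~\cite{Gottlieb} and F\'elix and Halperin~\cite{FH}.
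The rational splitting behind Lemma~\ref{splitting} is known~\cite{Oprea}.
The idea of changing a space by pulling back along a map of Eilenberg--Mac Lane spaces is Zabrodsky's~\cite{Zabrodsky}.

\subsection{Structure of this work}

Section~\ref{sec:language} fixes the language.
Part~1 states the results, and Part~2 gives examples.
The proofs are in Part~3.
Sections~\ref{sec:definable} and~\ref{sec:inert} contain the logical argument common to both theorems.
Section~\ref{sec:euler} proves Theorem~\ref{A}, and Sections~\ref{sec:weights} and~\ref{sec:cancel} prove Theorem~\ref{B}.

\section{The language of a space-based structure}\label{sec:language}

Spaces are considered up to homotopy equivalence, and fibers, pullbacks and pushouts are homotopical.
A simply connected space has \textbf{finite type} if its homotopy groups are finitely generated.
We write $\trunc{X}{n}$ for the $n$-truncation and $\piQ_k(X)$ for $\pi_k(X)\otimes\Q$.
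For a subspace $C\subseteq\piQ_k(X)$, we write $\pi_k(X)/C$ for the image of $\pi_k(X)$ in $\piQ_k(X)/C$.
For $m\ge2$, an \textbf{$m$-equivalence} is a map that becomes an equivalence after localization at each prime dividing $m$.

Let $\LL$ be a finite diagram signature, that is, a finite inverse category.
In the simplicial model, the $\LL$-structures of~\cite{ANST} are diagrams $M$ of spaces on $\LL$, where $M(L)$ is the total space of the sort $L$.
Their identifications are the levelwise equivalences, which we simply call equivalences.
A structure is \textbf{finite} if each $M(L)$ is a finite complex.
A bare space is a structure for the signature with one sort.

\begin{definition}
A \textbf{context} is a finite structure.
The \textbf{formulas} in a context $\Gamma$ are generated by $\top$, negation, conjunction, and the following rule: if $u:\Gamma\to\Gamma'$ is a map of contexts and $\varphi$ is a formula in $\Gamma'$, then $\exists_u\varphi$ is a formula in $\Gamma$.
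For $x:\Gamma\to M$, the connectives have their usual meaning, and
\[
M\models(\exists_u\varphi)(x)
\iff
M\models\varphi(x')\text{ for some }x':\Gamma'\to M\text{ with }x'u\simeq x .
\]
A \textbf{sentence} is a formula in the empty context.
We write $M\equiv N$ if $M$ and $N$ satisfy the same sentences.
\end{definition}

Each $\exists_u$ abbreviates finitely many ordinary quantifiers.
Indeed, let $y_L=\LL(L,-)$, and let $\partial y_L\subseteq y_L$ consist of the nonidentity arrows.
Working upwards through the ranks, one writes $u$ as a finite composite of cell attachments, where a cell is the pushout-product of $\partial y_L\to y_L$ with $S^{j-1}\to D^j$.
Such a cell adjoins an element of the sort $L$ if $j=0$, and a $j$-dimensional path in that sort otherwise.

We record three facts about formulas.
First, they admit substitution.
Given $v:\Gamma\to\Delta$, pushing out all the contexts of $\varphi$ along $v$ gives a formula $v_*\varphi$ such that $(v_*\varphi)(y)$ is equivalent to $\varphi(yv)$.
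Second, a formula about the space $M(L)$ becomes a formula about $M$ when each of its contexts $E$ is replaced by $y_L\times E$.
Third, the contexts of a formula about spaces can be represented by finite simplicial sets, and the maps $u$ by inclusions.
In a Kan complex $X$ we may then replace $x'u\simeq x$ by $x'u=x$.
Thus a sentence is an ordinary first-order statement about the sets $X_j$ and the simplicial operators.

\begin{lemma}\label{truncations}
For spaces $X$ and $Y$, we have $X\equiv Y$ if and only if $\trunc Xn\equiv\trunc Yn$ for all sufficiently large $n$, and in that case for all $n$.
\end{lemma}
\begin{proof}
The $n$-truncation of a Kan complex is its $(n+1)$-coskeleton.
So a formula about $\trunc Xn$ becomes a formula about $X$ when each context is replaced by its $(n+1)$-skeleton.
For large $n$ this leaves a given formula unchanged.
\end{proof}

\part{Statement of the results}

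\section{Indistinguishability and equivalence}

\begin{definition}\label{exceptional}
A simply connected finite complex $X$ is \textbf{exceptional} if both of the following hold:
\begin{enumerate}
\item $\chi(X)=0$;
\item for some odd $k$, there is a class in $\piQ_k(X)$ with nonzero Hurewicz image whose rational Whitehead products with all classes vanish.
\end{enumerate}
A finite complex is \textbf{admissible} if each of its components has a finite fundamental group and a universal cover that is not exceptional.
\end{definition}

In particular, a finite complex is admissible if each component has a finite fundamental group and nonzero Euler characteristic.

\begin{theorem}[To be proved in Section~\ref{sec:euler}]\label{A}
Let $M$ and $N$ be finite $\LL$-structures, with every $M(L)$ admissible.
If $M\equiv N$, then $M\simeq N$.

More generally, if $x:\Gamma\to M$ and $y:\Gamma\to N$ satisfy the same formulas, then there is an equivalence $f:M\to N$ with $fx\simeq y$.
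\end{theorem}

Taking $N=M$, we see that two tuples of elements and paths satisfy the same formulas exactly when a symmetry of $M$ carries one to the other.

For the second result, let $X$ be simply connected of finite type, with minimal Sullivan model $A=(\Lambda V,d)$.
It has \textbf{positive weights} if $A$ has a second grading $A=\bigoplus_{w\in\mathbb N}A_w$, compatible with the product and preserved by $d$, with $A_0=\Q$.
Formal spaces and homogeneous spaces of compact Lie groups have positive weights~\cite{BMSS}, and the property passes to truncations.

When $X$ is truncated, its \textbf{rational Gottlieb group} $G_k(X)$ is the image of the evaluation map $\piQ_k(\Map(X,X),1_X)\to\piQ_k(X)$.
For a graded abelian group $\Pi$ concentrated in degrees $2,\dots,n$, we put $K(\Pi)=\prod_kK(\Pi_k,k)$.
We call $\Pi$ a \textbf{lattice} if it is free of finite rank.

\begin{theorem}[To be proved in Section~\ref{sec:cancel}]\label{B}
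Let $X$ and $Y$ be simply connected $n$-types of finite type, and suppose that $X$ has positive weights.
The following are equivalent.
\begin{enumerate}
\item[(a)] $X\equiv Y$.
\item[(b)] For every $m\ge2$ there is an $m$-equivalence $X\to Y$ that induces isomorphisms $\pi_k(X)/G_k(X)\to\pi_k(Y)/G_k(Y)$ for all $k$.
\item[(c)] $X\times K(\Pi)\simeq Y\times K(\Pi)$ for some lattice $\Pi$.
\end{enumerate}
In \textup{(c)} one may take the rank of $\Pi_k$ to be the dimension of the Hurewicz image of $G_k(X)$.
Without positive weights, \textup{(b)} and \textup{(c)} remain equivalent and imply \textup{(a)}.
\end{theorem}

Together with Lemma~\ref{truncations}, this gives the untruncated case.

\begin{corollary}
Let $X$ and $Y$ be simply connected of finite type, and suppose that $X$ has positive weights.
Then $X\equiv Y$ if and only if for each $n$ there is a lattice $\Pi$ with $\trunc Xn\times K(\Pi)\simeq\trunc Yn\times K(\Pi)$.\qed
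\end{corollary}

\part{Examples}

\section{Manifolds, Lie groups and graphs}

\begin{example}[Finite sets]
The components of a finite set are points, which have Euler characteristic $1$.
So Theorem~\ref{A} contains the fact that elementarily equivalent finite relational structures are isomorphic.
\end{example}

\begin{example}[Four-manifolds]
A closed simply connected $4$-manifold has Euler characteristic $2+b_2$, so it is admissible.
Consider the two topological manifolds whose intersection forms are the two even positive definite unimodular forms of rank $16$.
These forms are isomorphic over every $\Z_{(p)}$ but not over $\Z$.
The manifolds are therefore equivalent at every prime, and yet some sentence holds in one and fails in the other.
With larger signatures, the theorem applies equally to maps between such manifolds and to finite inverse diagrams of them.
\end{example}

\begin{example}[The Hilton--Roitberg manifold~\cite{HR}]
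Let $P_j$ be the total space of the principal $S^3$-bundle over $S^7$ classified by $j\in\Z/12=\pi_6(S^3)$, normalized so that $P_1=Sp(2)$.
Then $P_j=S^3\cup_je^7\cup e^{10}$.
Since $7\ne\pm1$ in $\Z/12$, the $7$-skeleta of $P_7$ and $P_1$ are inequivalent, and hence so are $P_7$ and $P_1$.

Given $m$, choose $j\equiv7\pmod{12}$ prime to $m$.
A self-map of $S^7$ of degree $j$ is covered by an $m$-equivalence $P_7\to P_1$.
Both spaces are rationally $S^3\times S^7$, so $G_k=\piQ_k$ in all their truncations.
Theorem~\ref{B} gives $P_7\equiv Sp(2)$.
Thus Theorem~\ref{A} can fail for exceptional complexes.
The two $7$-skeleta, on the other hand, have Euler characteristic $-1$, so a sentence does distinguish them.
\end{example}

\begin{example}[Graphs]
The nerve of a group is interpretable in the group, so elementarily equivalent groups have classifying spaces with the same theory.
All nonabelian free groups of finite rank are elementarily equivalent~\cite{KM,Sela}.
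Hence $S^1\vee S^1\equiv S^1\vee S^1\vee S^1$, although both have nonzero Euler characteristic.
So the hypothesis on fundamental groups is also needed.
\end{example}

\part{Proofs}

\section{Definable groups}\label{sec:definable}

\begin{definition}
A property holds for all \textbf{sufficiently elementary} maps out of a space $X$ if there are $x:\Gamma\to X$ and $\varphi$, with $X\models\varphi(x)$, such that every $f:X\to Y$ with $Y\models\varphi(fx)$ has the property.
The allowed targets $Y$ will be specified in each case.
\end{definition}

Finitely many such requirements can be imposed together, by taking a coproduct of contexts.
If $X$ is finite, substitution lets us take $x=1_X$.

\begin{lemma}\label{backforth}
Let $X\equiv Y$ be simply connected, and either both finite or both $n$-truncated of finite type.
If $X\models\varphi(x)$, then there are $f:X\to Y$ and $g:Y\to X$ with $Y\models\varphi(fx)$ and $X\models\varphi(gfx)$.
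\end{lemma}
\begin{proof}
Factor $x$ as $\Gamma\xrightarrow{v}\Delta\to X$, where $\Delta$ is finite and every map $\Delta\to Y$ extends over $X$.
We can take $\Delta=X$ in the first case, and a large skeleton in the second.
The sentence saying that some map out of $\Delta$ satisfies $v_*\varphi$ holds in $X$, hence in $Y$.
This gives $f$.
The same argument applied to $Y\models\varphi(fx)$ gives $g$.
\end{proof}

To use ordinary model theory, we attach to $x:\Gamma\to X$ a many-sorted structure $\HH(X,x)$.
It has a sort for each map of contexts $u:\Gamma\to\Gamma'$, namely the set of components of the fiber of $\Map(\Gamma',X)\to\Map(\Gamma,X)$ over $x$.
It has an $r$-ary operation for each map $\Gamma'\to\Gamma_1\sqcup_\Gamma\dots\sqcup_\Gamma\Gamma_r$ under $\Gamma$.
A map $f:X\to Y$ induces a homomorphism $f_*:\HH(X,x)\to\HH(Y,fx)$.
When $x$ factors through a larger context, all these sorts and operations remain available there, by pushout.

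\begin{lemma}\label{transfer}
If $\HH(X,x)\models\psi(a_1,\dots,a_r)$ for an ordinary first-order formula $\psi$, then $\HH(Y,fx)\models\psi(f_*a_1,\dots,f_*a_r)$ for all sufficiently elementary $f$, with arbitrary target.
\end{lemma}
\begin{proof}
The tuple $(a_i)$ is represented by a map from $\Delta=\Gamma_1\sqcup_\Gamma\dots\sqcup_\Gamma\Gamma_r$ to $X$.
It suffices to translate $\psi$ into a formula in the context $\Delta$, uniformly in $X$.
Two terms of the same sort give a map $\Gamma'\sqcup_\Gamma\Gamma'\to\Delta$.
Their values agree exactly when the given map extends along the pushout of the fold map $\Gamma'\sqcup_\Gamma\Gamma'\to\Gamma'$.
An existential quantifier over the sort $\Gamma'$ becomes quantification along $\Delta\to\Delta\sqcup_\Gamma\Gamma'$.
\end{proof}

For the rest of this section and the next, \emph{$X$ and all targets $Y$ are simply connected of finite type}.
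For a finite complex $E$ and $b:E\to X$, put
\[
\pi_k[b]=\pi_k(\Map(E,X),b)\qquad(k\ge1).
\]
The components of $\Map(E,X)$ are nilpotent, have finitely generated homotopy groups, and commute with rationalization in $X$~\cite[II.2.5, II.3.11]{HMR}.
The group $\pi_k[b]$ is the sort of $\HH(X,b)$ attached to $E\to E\times S^k$.
Its group law, the action of $\pi_1[b]$, the Whitehead products, and evaluation at a point of $E$ are operations of this structure.

A \textbf{definable group} is an abelian subquotient $D=P/Q$ of a finite product of groups $\pi_k[b]$, where $P$ and $Q$ are definable with parameters in some $\HH(X,x)$.
For sufficiently elementary $f$, Lemma~\ref{transfer} shows that the same formulas define an abelian group $D^f$ in $\HH(Y,fx)$.
Subgroups of finitely generated nilpotent groups are finitely generated, so $P$, $Q$, $D$ and $D^f$ are all finitely generated.
Applying the lemma to generators, we see that a sufficiently elementary $f$ induces a homomorphism $f_*:D\to D^f$.
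In the same way it commutes with any given definable homomorphism or bilinear map.

\begin{definition}
A definable group $D$ is \textbf{tight} if $f_*:D\to D^f$ is surjective for all sufficiently elementary $f$.
\end{definition}

By Lemma~\ref{transfer}, this does not depend on the formulas chosen to define $D$.

\begin{lemma}\label{closure}
\begin{enumerate}
\item Let $D$ be a definable group and $m\ge2$.
For sufficiently elementary $f$, the map $f_*:D\to D^f$ is injective, with finite cokernel of order prime to $m$.
\item Finite definable groups are tight.
Tight groups are closed under images by definable homomorphisms, definable subgroups, extensions and finite products.
\end{enumerate}
\end{lemma}
\begin{proof}
A formula can list the elements of a finite definable group without repetition.
So $f_*$ is bijective on any given finite definable group, for sufficiently elementary $f$.
Apply this to $D/pD$ and to the kernel of multiplication by $p$.
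A homomorphism of finitely generated abelian groups that is bijective on both is an isomorphism after localization at $p$.
Imposing this for all primes dividing $m$ or the order of the torsion of $D$ proves~(1).

Closure under images, extensions and products is a diagram chase.
Let $S$ be a definable subgroup of a tight group $D$, and let $y\in S^f$.
Then $y=f_*z$ for some $z\in D$.
By~(1) we may assume that $f_*$ is injective on $D/S$, and then $z\in S$.
\end{proof}

\begin{lemma}\label{bilinear}
Let $\beta:D\times D'\to D''$ be a definable bilinear map of definable groups, and let $D^0=\{z:\beta(z,D')=0\}$.
Then $D/D^0$ is tight.
\end{lemma}
\begin{proof}
We may assume $D^0=0$.
Choose generators $z_1,\dots,z_r$ of $D$ and $z'_1,\dots,z'_s$ of $D'$.
Let $P$ be the ring of those endomorphisms $\sigma$ of $D$ that satisfy
\[
\forall v\in D'\ \ \exists v'\in D'\ \ \forall z\in D\quad\beta(\sigma z,v)=\beta(z,v').
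\]
For a tuple $(v_j)\in(D')^s$, the equations $\beta(\sigma z,z'_j)=\beta(z,v_j)$ determine at most one value $\sigma z$ for each $z$.
Every element of $P$ arises in this way.
It is a first-order condition on $(v_j)$ that the resulting partial function be total and belong to $P$.
Hence, if we identify $\sigma$ with $(\sigma z_i)\in D^r$, the ring $P$ and its action on $D$ are definable.
So is its center $R$.
The definable homomorphism $R^r\to D$ given by $(\sigma_i)\mapsto\sum\sigma_iz_i$ is surjective, so it suffices to show that $R$ is tight.

The commutative ring $R$ is Noetherian.
Its ideals are therefore definable with parameters, and it has a finite filtration by ideals with successive quotients of the form $R/\mathfrak p$, with $\mathfrak p$ prime.
By Lemma~\ref{closure} it suffices to treat an infinite domain $\OO=R/\mathfrak p$.
Its additive group is finitely generated, so it is an order in a number field $F$.
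Let $\OO_F$ be the maximal order, and choose $m\ge2$ with $m\OO_F\subseteq\OO$.

For sufficiently elementary $f$, the ring $\OO^f$ is a domain, and $f_*$ embeds $\OO$ in it as a subring of finite index prime to $m$.
Thus $\OO^f$ is torsion-free and lies in $\OO^f\otimes\Q=F$.
Its additive group is finitely generated, so $\OO^f\subseteq\OO_F$.
The group $\OO^f/\OO$ is then killed by $m$ and has order prime to $m$, so it is zero.
\end{proof}

\begin{lemma}\label{action}
For $k\ge2$, the quotient of $\pi_k[b]$ by the subgroup of elements fixed by $\pi_1[b]$ is tight.
\end{lemma}
\begin{proof}
Put $D_0=0$ and $D_{i+1}=\{z:qz-z\in D_i\text{ for all }q\in\pi_1[b]\}$.
These subgroups are definable, and they exhaust $\pi_k[b]$ in finitely many steps because the action is nilpotent.
For $i\ge1$, the map
\[
D_{i+1}/D_i\times\pi_1[b]\to D_i/D_{i-1},\qquad(z,q)\mapsto qz-z,
\]
is a homomorphism in each variable and has zero left kernel.
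The quotient of $\pi_1[b]$ by the right kernel is abelian.
So $D_{i+1}/D_i$ is tight by Lemma~\ref{bilinear}, and hence so is $\pi_k[b]/D_1$.
\end{proof}

\section{Inert homotopy classes}\label{sec:inert}

Choose a base point of $X$.
For a pointed map $b:E\to X$ from a finite connected complex, and $k\ge2$, let $\Phi_k(b)$ be the image of the evaluation map $\pi_k[b]\to\pi_k(X)$.
It consists of the classes $\alpha$ for which $(b,\alpha):E\vee S^k\to X$ extends over $E\times S^k$.

\begin{definition}
The \textbf{reachable} maps form the smallest class of pointed homotopy classes of maps from finite connected complexes to $X$ such that:
\begin{enumerate}
\item the base point $*\to X$ is reachable;
\item if $b:E\to X$ is reachable, so is $bu$ for every pointed $u:E'\to E$;
\item a map $E\times S^l\to X$, with $l\ge1$, is reachable if its restriction to $E$ is.
\end{enumerate}
The space of \textbf{inert} classes is
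\[
C_k(X)=\bigcap_{b\text{ reachable}}\Phi_k(b)\otimes\Q\ \subseteq\ \piQ_k(X).
\]
\end{definition}

\begin{lemma}\label{reachable}
If $b$ is reachable, then $\pi_k(X)/\Phi_k(b)$ is tight.
\end{lemma}
\begin{proof}
We induct on the three clauses.
In the first the quotient is zero.
In the second, $\Phi_k(bu)\supseteq\Phi_k(b)$.

In the third, let $b':E\times S^l\to X$ extend $b$.
It represents an element $q\in\pi_l[b]$, and $\Phi_k(b')\subseteq\Phi_k(b)$.
Let $D^0\subseteq\pi_k[b]$ consist of the elements whose Whitehead products with all of $\pi_l[b]$ vanish.
For $l=1$ this means the elements fixed by $\pi_1[b]$.
The group $\pi_k[b]/D^0$ is tight by Lemma~\ref{bilinear} or Lemma~\ref{action}.
For $z\in D^0$, the pair $(q,z)$ extends to a map $S^l\times S^k\to\Map(E,X)$, so the evaluation of $z$ lies in $\Phi_k(b')$.
Thus $\Phi_k(b)/\Phi_k(b')$ is an image of $\pi_k[b]/D^0$, and is tight.
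We conclude by closure under extensions.
\end{proof}

\begin{proposition}\label{key}
Let $X$ be finite or truncated, and let $n\ge2$.
Every sufficiently elementary self-map $h$ of $X$ is a rational equivalence.
For $k\le n$, it is injective on $\pi_k(X)$, preserves $C_k(X)$, and induces an automorphism of $\pi_k(X)/C_k(X)$.
\end{proposition}
\begin{proof}
Being a rational equivalence can be tested on finitely many homotopy groups, by Whitehead's theorem in the finite case.
So this property and injectivity both follow from Lemma~\ref{closure}(1).
We may take $h$ to be pointed.

Fix $k\le n$.
Since $\piQ_k(X)$ has finite dimension, there are reachable maps $b_1,\dots,b_s$ such that $\Phi=\bigcap_i\Phi_k(b_i)$ satisfies $\Phi\otimes\Q=C_k(X)$.
The group $\pi_k(X)/\Phi$ embeds definably in $\prod_i\pi_k(X)/\Phi_k(b_i)$, so it is tight.
Thus, for sufficiently elementary $h$,
\begin{equation}\label{onto}
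\pi_k(X)=h_*\pi_k(X)+\Phi^h,\qquad\text{where }\Phi^h=\textstyle\bigcap_i\Phi_k(hb_i).
\end{equation}
As $h$ is a rational equivalence, it induces rational isomorphisms $\pi_k[b_i]\to\pi_k[hb_i]$.
Hence $\Phi^h\otimes\Q=h_*C_k(X)$.
The maps $hb_i$ are reachable, so $C_k(X)\subseteq h_*C_k(X)$, and equality holds by dimension.
Now~\eqref{onto} says that $h_*$ is surjective on the finitely generated group $\pi_k(X)/C_k(X)$, and so it is bijective there.
\end{proof}

\section{The Euler characteristic}\label{sec:euler}

We use the mapping theorem of F\'elix and Halperin~\cite[Theorem~28.6]{FHT}: if a map $Z\to X$ of simply connected spaces is injective on rational homotopy groups, then the rational Lusternik--Schnirelmann category of $Z$ is at most that of $X$.
In particular, if $X$ has dimension at most $\nu$, then every product of $\nu+1$ classes of positive degree in $H^*(Z;\Q)$ vanishes.

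\begin{lemma}\label{few}
Let $X$ be a simply connected finite complex of dimension at most $\nu$.
Then $C_k(X)=0$ for even $k$, and $\sum_k\dim C_k(X)\le\nu$.
Moreover, all rational Whitehead products with an inert class vanish.
\end{lemma}
\begin{proof}
Every map $S^l\to X$ is reachable, which gives the last assertion.

If $b:E\to X$ is reachable and $\alpha\in C_k(X)$, then $b$ and a nonzero multiple of $\alpha$ extend to a map $E\times S^k\to X$, which is again reachable.
So for any inert classes $\alpha_1,\dots,\alpha_r$ there is a map $S^{k_1}\times\dots\times S^{k_r}\to X$ that restricts to a nonzero multiple of $\alpha_i$ on the $i$th factor.

If the $\alpha_i$ are linearly independent and have odd degrees, this map is injective on rational homotopy groups, so $r\le\nu$.
Suppose next that $0\ne\alpha\in C_k(X)$ with $k$ even.
Take $r=\nu+1$ and all $\alpha_i=\alpha$.
The map $(S^k)^r\to X$ lifts to the $(k-1)$-connected cover $Z$ of $X$.
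Choose $y\in H^k(Z;\Q)$ that is nonzero on $\alpha$.
It pulls back to a combination of the $r$ sphere classes with all coefficients nonzero.
Hence $y^r\ne0$, contradicting the mapping theorem.
\end{proof}

\begin{proposition}\label{selfmaps}
Let $X$ be a simply connected finite complex that is not exceptional.
Then every sufficiently elementary self-map of $X$ is an equivalence.
\end{proposition}
\begin{proof}
Let $\nu\ge2$ bound the dimension of $X$.
Put $n_0=\nu+1$, $n_{j+1}=\nu(n_j+1)$, and $n=n_\nu$.
Let $h$ satisfy the conclusions of Proposition~\ref{key} for this $n$.
It induces an automorphism of the minimal model $A$ of $X$.

For a nonzero algebraic number $\lambda$, let $w(\lambda)$ be the average of $\log|\lambda'|$ over the complex conjugates $\lambda'$ of $\lambda$, that is, over the roots of its minimal polynomial.
This function is Galois invariant and satisfies $w(\lambda\mu)=w(\lambda)+w(\mu)$.
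On algebraic integers it is nonnegative, and it vanishes exactly on the units.
Grouping the generalized eigenspaces of $h$ by their value of $w$ gives a decomposition $A=\bigoplus_{w\in\mathbb R}A_w$.
It is defined over $\Q$, preserved by $d$, and satisfies $A_wA_{w'}\subseteq A_{w+w'}$.

Choose a complement $V$ to the decomposable elements that is homogeneous for both degree and weight, so that $A=\Lambda V$.
The indecomposables of degree $k$ are dual to $\piQ_k(X)$, where the eigenvalues of $h$ are algebraic integers.
So all weights are nonnegative.
Write $V=V_0\oplus V_+$ for the parts of zero and positive weight; then $A_0=\Lambda V_0$.

Suppose first that $V_+$ vanishes in degrees at most $\nu+1$.
In these degrees $h$ has determinant $\pm1$ on $\pi_k(X)$ modulo torsion.
Being injective, it is also bijective on the torsion.
So it is bijective on $\pi_k(X)$ for $k\le\nu+1$, and is an equivalence by Whitehead's theorem.

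Suppose instead that $V_+$ is nonzero in some degree at most $n_0$.
We will show that $X$ is exceptional.
For $k\le n$, the eigenvalues of $h$ on $\piQ_k(X)/C_k(X)$ are units.
Hence the restriction map $V_+^k\to\mathrm{Hom}(C_k(X),\Q)$ is injective.
By Lemma~\ref{few}, the space $V_+^{\le n}$ lies in odd degrees and has dimension at most $\nu$.

Let $y\in V_+$ be a nonzero homogeneous element of least degree $k$.
Then $dy$ has positive weight and is a polynomial in generators of lower degree, all of which have weight zero.
So $dy=0$.
Some inert class pairs nontrivially with $y$, and therefore has nonzero Hurewicz image.
This is condition~(2) of Definition~\ref{exceptional}.

At least one of the $\nu$ intervals $(n_j,n_{j+1}]$, for $0\le j<\nu$, contains no degree in which $V_+$ is nonzero.
Fix such a $j$.
Let $y_1,\dots,y_s$ be a homogeneous basis of $V_+^{\le n_j}$ in order of degree, so that $1\le s\le\nu$.
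By minimality, each $B_i=A_0\otimes\Lambda(y_1,\dots,y_i)$ is closed under $d$.
The complex $B_0=A_0$ is a direct summand of $A$, so its cohomology has finite dimension and vanishes above degree $\nu$.
There are exact sequences of complexes
\[
0\to B_{i-1}\to B_i\to B_{i-1}\cdot y_i\to0,
\]
and each $y_i$ has odd degree.
So $H^*(B_s)$ has finite dimension and Euler characteristic zero, and it vanishes above degree $\nu+\nu n_j=n_{j+1}$.
But $B_s$ agrees with $A$ in degrees at most $n_{j+1}$, so $H^*(B_s)\cong H^*(A)$.
Thus $\chi(X)=0$, and $X$ is exceptional.
\end{proof}

\begin{proposition}\label{anytarget}
Let $X$ be an admissible finite complex, and fix a finite complex $Y$.
Every sufficiently elementary map $X\to Y$ is an equivalence.
\end{proposition}
\begin{proof}
Assume first that both are simply connected.
If $X\not\equiv Y$, we can exclude all maps by requiring a sentence that holds only in $X$.
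If $X\equiv Y$, then Lemma~\ref{backforth} and Proposition~\ref{selfmaps} give $f$ and $g$ such that $gf$ is an equivalence.
So each $\pi_k(f)$ is split injective.
The orders of the groups $\pi_k/m\pi_k$ are expressible by sentences, and they determine a finitely generated abelian group.
Hence $\pi_k(X)\cong\pi_k(Y)$, and $f$ is an equivalence.
We may therefore assume $Y=X$ and apply Proposition~\ref{selfmaps} again.

For the general case we translate formulas about universal covers.
Let $\varphi$ be a formula in a simply connected context.
We claim that there is a formula $\varphi'$ such that, for the universal cover $p:\tilde Z\to Z$ of any component of any space,
\[
\tilde Z\models\varphi(x)\iff Z\models\varphi'(px).
\]
We induct on the length of $\varphi$; only the case $\varphi=\exists_u\psi$ needs an argument.
Attach finitely many cells of dimensions $1$ and $2$ to the target $\Gamma'$ of $u$, obtaining $v:\Gamma'\to\Gamma''$ with $\Gamma''$ simply connected.
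Every map $\Gamma'\to\tilde Z$ extends along $v$, so in $\tilde Z$ the formula $\varphi$ is equivalent to $\exists_{vu}v_*\psi$.
Every extension of $px$ to $\Gamma''$ lifts to an extension of $x$.
So we can take $\varphi'=\exists_{vu}(v_*\psi)'$.

Now $\pi_0(X)$ and the fundamental groups of $X$ are finite.
By Lemma~\ref{transfer}, a sufficiently elementary $f$ is bijective on all of them.
There are finitely many pairs consisting of a component of $X$ and a component of $Y$ with finite fundamental group.
For each pair, the first paragraph gives a formula for the universal covers, and we require $f$ to preserve its translation.
Then $f$ induces equivalences of universal covers, so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For each sort $L$, Proposition~\ref{anytarget} gives a formula in the context $M(L)$.
It holds of the identity, and every map $M(L)\to N(L)$ satisfying it is an equivalence.
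Regard it as a formula about structures in the context $y_L\times M(L)$, and substitute along $y_L\times M(L)\to M$.
Let $\Theta$ be the conjunction of these formulas over all $L$.
Then $M\models\Theta(1_M)$, and every map $M\to N$ satisfying $\Theta$ is an equivalence.

Since $M$ is finite, $x:\Gamma\to M$ is a map of contexts, and $x$ satisfies $\exists_x\Theta$.
Hence so does $y$, and a witness is the required equivalence.
The first assertion is the case $\Gamma=\emptyset$.
\end{proof}

\section{Positive weights}\label{sec:weights}

From now on, spaces called $X$ or $Y$ are simply connected $n$-types of finite type.
Maps from $X$ to an $n$-type are the same as maps from a large finite skeleton, so $G_k(X)$ depends only on the rationalization of $X$.
In terms of the minimal model $A=\Lambda V$, a class $\alpha$ lies in $G_k(X)$ exactly when there is a derivation $\theta:A\to A$ of degree $-k$ with
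\begin{equation}\label{gottlieb}
d\theta=(-1)^k\theta d,\qquad\theta(v)=\langle v,\alpha\rangle\quad\text{for }v\in V^k;
\end{equation}
see~\cite[\S29(d)]{FHT}.
We have $G_k(X\times K(\Pi))=G_k(X)\oplus(\Pi_k\otimes\Q)$.

\begin{proposition}\label{inertgottlieb}
If $X$ has positive weights, then $C_k(X)=G_k(X)$.
\end{proposition}
\begin{proof}
A class that extends over $X\times S^k$ extends over every $E\times S^k$, so $G_k(X)\subseteq C_k(X)$.
Conversely, let $\alpha\in C_k(X)$.
The weights give a polynomial family of endomorphisms of $A$, joining the augmentation at $t=0$ to the identity at $t=1$.
We will solve~\eqref{gottlieb} along this family to every finite order at $t=0$.

\emph{Step 1.}
Let $LX$ be the free loop space.
Define $b_r:E_r\to X$ by $E_0=*$ and
\[
E_{r+1}=(E_r\times_XLX)\times S^1,
\]
where $b_{r+1}$ evaluates the loop at the point of $S^1$.
These spaces are connected and have finite skeleta.
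By induction on $r$, the composite of $b_r$ with any pointed map from a finite connected complex $E$ is reachable.
Indeed, a map $E\to E_{r+1}$ factors through $E\times S^1$, and the resulting map $E\times S^1\to X$ restricts on $E$ to one that factors through $b_r$.

We use the standard Sullivan models of the free loop space and its evaluation map~\cite{VS,Haefliger}.
They give models $\beta_r:A\to R_r$ of $b_r$, where $R_0=\Q$ and
\[
R_{r+1}=R_r\otimes\Lambda(sV)\otimes\Lambda(u_{r+1}),\qquad
\beta_{r+1}=\beta_r+u_{r+1}s .
\]
Here $u_{r+1}$ is a cocycle of degree $1$.
The map $s$ is the $\beta_r$-derivation of degree $-1$ sending $v$ to the new generator $sv$, and $d(sv)=-s(dv)$.

A nonzero multiple of $\alpha$ extends over the product of $S^k$ with a large skeleton of $E_r$.
Since $X$ is truncated, it extends over $E_r\times S^k$.
This extension has a model $A\to H^*(S^k;\Q)\otimes R_r$ lifting $\beta_r$.
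After rescaling, the coefficient of the fundamental class is a $\beta_r$-derivation $\theta_r:A\to R_r$ satisfying~\eqref{gottlieb}.

\emph{Step 2.}
Consider the $\Z$-graded differential algebra
\[
S_r=A\otimes\Lambda(u_1,\epsilon_1,\dots,u_r,\epsilon_r),
\]
where the new generators are cocycles with $|u_i|=1$ and $|\epsilon_i|=-1$.
Put $t_r=\sum_iu_i\epsilon_i$.
Define a morphism $\lambda_r:A\to S_r$ by $\lambda_r(a)=t_r^wa$ for $a\in A_w$.
We construct morphisms $\rho_r:R_r\to S_r$ with $\rho_r\beta_r=\lambda_r$.

For $r=0$ this holds because $A_0=\Q$.
For the inductive step, note that $(u_{r+1}\epsilon_{r+1})^2=0$, so
\[
\lambda_{r+1}=\lambda_r+u_{r+1}\delta,\qquad\text{where }\delta(a)=w\,\epsilon_{r+1}t_r^{w-1}a\text{ for }a\in A_w.
\]
The map $\delta$ is a $\lambda_r$-derivation of degree $-1$ that anticommutes with $d$.
So we can extend $\rho_r$ by $sv\mapsto\delta(v)$ and $u_{r+1}\mapsto u_{r+1}$.

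\emph{Step 3.}
The element $t_r$ generates a copy of $\Q[t]/(t^{r+1})$ in the degree zero part of $\Lambda(u_i,\epsilon_i)$.
This ring is injective as a module over itself, so the inclusion has a $\Q[t]$-linear retraction.
Extending it by zero in other degrees gives an $A[t]$-linear chain map $S_r\to A[t]/(t^{r+1})$ that preserves $1$.
Let $\lambda:A\to A[t]$ be multiplication by $t^w$ on $A_w$.
Composing our chain map with $\rho_r\theta_r$, we get a $\lambda$-derivation $A\to A[t]/(t^{r+1})$ satisfying~\eqref{gottlieb}.

A $\lambda$-derivation is freely determined by its values on the finite-dimensional space $V$.
So~\eqref{gottlieb} is a finite system of linear equations over $\Q[t]$, and we have solved it modulo every power of $t$.
By Krull's intersection theorem, applied to the cokernel of the system, it has a solution over $\Q[t]_{(t)}$.
Specialize $t$ to a nonzero rational number $\tau$ that is not a pole of this solution.
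We obtain a $\lambda_\tau$-derivation $\theta:A\to A$, where $\lambda_\tau$ is an automorphism.
Then $\lambda_\tau^{-1}\theta$ is a derivation satisfying~\eqref{gottlieb}, so $\alpha\in G_k(X)$.
\end{proof}

\section{Cancellation}\label{sec:cancel}

We use the following standard fact~\cite[\S6]{AM}.
For a lattice $\Pi$ and a torsion abelian group $T$, the map
\begin{equation}\label{good}
\operatorname{colim}_cH^*(K(\Pi/c);T)\to H^*(K(\Pi);T)
\end{equation}
is an isomorphism, where the positive integers $c$ are ordered by divisibility.
It has two consequences.

First, any class of positive degree in $H^*(K(\Pi);T)$ is killed by pullback along multiplication by some $c$.
Second, let $Z$ be a truncated space whose higher homotopy groups are torsion.
Then every map $K(\Pi)\to Z$ factors through some $K(\Pi/c)$.
To see this, pass to the universal cover of $Z$ and climb its Postnikov tower.
At each stage, injectivity of~\eqref{good} removes the obstruction to lifting, and surjectivity lets us match the given map.

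\begin{lemma}\label{splitting}
Let $\Pi$ be a lattice whose rank in degree $k$ is the dimension of the Hurewicz image of $G_k(X)$.
There are maps $a:X\to K(\Pi)$ and $\mu:X\times K(\Pi)\to X$, with $\mu|_X\simeq1_X$, such that the fiber $X_0$ of $a$ is simply connected and $G_*(X_0)$ has zero Hurewicz image.
Moreover, for all sufficiently divisible $c$:
\begin{enumerate}
\item after inverting $c$, the map $\mu:X_0\times K(\Pi)\to X$ is an equivalence, and the groups $\pi_k(X_0)$ and $H_k(X_0)$ are torsion-free for $k\le n$;
\item $a$ is the pullback of a map $W\to K(\Pi/c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose classes in $G_*(X)$ whose Hurewicz images form a basis of the Hurewicz image of $G_*(X)$.
Lift them to the rational homotopy of the universal cover $Z$ of the identity component of $\Map(X,X)$.
As $Z$ is an H-space, $Z_\Q$ is a product of Eilenberg--Mac Lane spaces.
So these lifts are realized by a map $K(\Pi)\to Z_\Q$.
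There are finitely many obstructions to lifting it to $Z$, all with torsion coefficients.
Hence it lifts after precomposition with multiplication by a positive integer.
The adjoint of the lift is $\mu$.

The chosen Hurewicz images are independent, so there is a map $a:X\to K(\Pi)$ such that $a\circ\mu|_{K(\Pi)}$ is a rational equivalence.
Replacing $\Pi_2$ in the target by the image of $\pi_2(X)$, which is isomorphic to it, we make $a$ surjective on $\pi_2$.
Then $X_0$ is simply connected, and the long exact sequence gives~(1).
The Hurewicz image of $G_k(X)$ is the direct sum of that of $G_k(X_0)$ and $\Pi_k\otimes\Q$, so the first summand is zero.

The projection $X_\Q\to(X_0)_\Q$ supplied by~(1) combines with $a$ to trivialize the rationalized fibration.
So the classifying map $K(\Pi)\to B\mathrm{Aut}_1(X_0)$ becomes null in $B\mathrm{Aut}_1((X_0)_\Q)$, where $\mathrm{Aut}_1$ denotes the identity component of the self-equivalences.
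The latter classifying space is the rationalization of the former.
Thus the classifying map lifts to the fiber of rationalization, which is truncated and has torsion homotopy groups.
It therefore factors through $K(\Pi/c)$ for sufficiently divisible $c$, proving~(2).
\end{proof}

\begin{lemma}\label{presburger}
Let $P\to\Pi$ be a map of lattices that is an isomorphism modulo $c\ge2$.
For any map $W\to K(\Pi/c)$,
\[
W\times_{K(\Pi/c)}K(P)\ \equiv\ W\times_{K(\Pi/c)}K(\Pi).
\]
\end{lemma}
\begin{proof}
Represent $K(-)$ by the Dold--Kan construction, and $W\to K(\Pi/c)$ by a Kan fibration.
Then the strict pullbacks are Kan complexes.
The set $K(P)_j$ is a finite product of copies of the groups $P_k$, and the simplicial operators are integer matrices independent of $P$.
The sets $K(\Pi/c)_j$ are finite.
So a sentence about the left side is a first-order statement about the disjoint union of two ordinary structures.
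One is $W$, with predicates for its fibers over $K(\Pi/c)$.
The other is $P$, with predicates for its fibers over $\Pi/c$.
The theory of a disjoint union depends only on the theories of its parts~\cite{FV}.
It thus suffices to show that $P$ and $\Pi$, with these predicates, are elementarily equivalent.

The structures $(\Z,+,1)$ and $(\widehat\Z,+,1)$ are elementarily equivalent, by quantifier elimination for abelian groups~\cite{Szmielew}.
Choosing bases, we may therefore replace $P$ and $\Pi$ by their profinite completions.
These are isomorphic over $\Pi/c$: use the given map at the primes dividing $c$, and any isomorphism at the other primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{(a) implies (b).}
This is the only implication that uses positive weights.
By Proposition~\ref{inertgottlieb}, $C_k(X)=G_k(X)$.
Apply Lemma~\ref{backforth} to the requirements of Lemma~\ref{closure}(1) and Proposition~\ref{key}.
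We obtain an $m$-equivalence $f:X\to Y$ and a map $g:Y\to X$ such that $gf$ is a rational equivalence and is bijective on every $\pi_k(X)/G_k(X)$.
Both $f$ and $g$ are then rational equivalences, so they carry Gottlieb groups onto Gottlieb groups.
They induce injections between the quotients, with bijective composite.
So both injections are bijective.

\emph{(c) implies (b).}
Let $\Psi:X\times K(\Pi)\to Y\times K(\Pi)$ be an equivalence.
On $\pi_k$, write $\Psi$ and its inverse as block matrices
\[
\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\alpha'&\beta'\\\gamma'&\delta'\end{pmatrix},
\qquad\text{so that }\gamma\beta'+\delta\delta'=1 .
\]
In a finite ring, if $x$ and $y$ generate the unit left ideal, then $x+\sigma y$ is a unit for some $\sigma$~\cite[\S6]{Bass}.
So there is an endomorphism $\sigma$ of $\Pi$ such that $\delta'+\sigma\gamma\beta'$ is invertible modulo $m$ in every degree.
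Put
\[
u=K(-\sigma)\circ\mathrm{pr}_{K(\Pi)}\circ\Psi|_X,\qquad
f=\mathrm{pr}_Y\circ\Psi\circ(1_X,u).
\]
The kernel of $(\mathrm{pr}_Y\Psi)_*$ is the image of $(\beta',\delta')$.
The graph of $u_*$ is the kernel of $(z,\kappa)\mapsto\kappa+\sigma\gamma z$, and the composite of this map with $(\beta',\delta')$ is $\delta'+\sigma\gamma\beta'$.
So the two subgroups are complementary at each prime dividing $m$, and $f$ is an $m$-equivalence.
Each of its three factors induces isomorphisms on the groups $\pi_k/G_k$.

\emph{(b) implies (c).}
Apply Lemma~\ref{splitting} to $X$ and to $Y$, with a common $c\ge2$.
Write $\Pi'$, $\mu'$ and $Y_0$ for the data attached to $Y$.
Let $f$ be as in~(b) for $m=c$.
It is a rational equivalence, so $\Pi\cong\Pi'$, and $\pi_k(X_0)$ and $\pi_k(Y_0)$ have equal ranks.

Invert $c$ throughout this paragraph.
We claim that the composite
\[
f_0:X_0\to X\to Y\simeq Y_0\times K(\Pi')\to Y_0
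\]
is an equivalence.
The summand $\Pi_k$ of $\pi_k(X)$ consists of Gottlieb classes, so~(b) gives
\begin{equation}\label{modG}
\pi_k(Y_0)=(f_0)_*\pi_k(X_0)+\bigl(\pi_k(Y_0)\cap G_k(Y_0)\bigr).
\end{equation}
Suppose that $f_0$ is bijective on homotopy groups below degree $k\le n$.
By the relative Hurewicz theorem, the quotient map from $\pi_k(Y_0)$ to the cokernel of $\pi_k(f_0)$ factors through $H_k(Y_0)$.
This homology group is torsion-free, and $G_k(Y_0)$ has zero rational Hurewicz image.
So the quotient map kills both summands in~\eqref{modG}.
Thus $\pi_k(f_0)$ is a surjection between free modules of equal rank, and is bijective.
The claim follows by induction.

Now work integrally, and consider
\[
F=\mu'\circ(f\times1):X\times K(\Pi')\to Y.
\]
Let $N\subseteq\pi_*(X)\oplus\Pi'$ be the kernel of $F_*$.
At a prime dividing $c$, the map $F_*$ restricts to an isomorphism on $\pi_*(X)$, so the projection $N\to\Pi'$ is an isomorphism there.
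After inverting $c$, the claim shows that $F_*$ restricts to an isomorphism on $\pi_*(X_0)\oplus\Pi'$, so $a_*$ induces an isomorphism $N\to\Pi$ there.
Hence $F_*$ is surjective, $N$ is a lattice isomorphic to $\Pi'$, and
\[
i=(a_*\oplus1)|_N:N\to\Pi\oplus\Pi'
\]
is split injective at every prime.
It is therefore split injective.
For any retraction $\rho$ of $i$, the map
\begin{equation}\label{stable}
\bigl(F,\ K(\rho)\circ(a\times1)\bigr):X\times K(\Pi')\to Y\times K(N)
\end{equation}
is bijective on homotopy groups.
This proves~(c), with the stated ranks.

\emph{(b) implies (a).}
We continue with the same data and choose $\rho$ more carefully.
Modulo each prime dividing $c$, the map $i$ has a retraction that is invertible on $\Pi'$, namely the projection to $\Pi'$ followed by the inverse of $N\to\Pi'$.
The integral retractions form a torsor under the group of graded homomorphisms from the lattice $\operatorname{coker}i$ to $N$.
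By the Chinese remainder theorem, we can choose $\rho$ so that $\rho|_{\Pi'}$ is invertible modulo $c$.
Then $P=\ker\rho$ is a lattice, and its projection to $\Pi$ is an isomorphism modulo $c$.

Taking fibers over $K(N)$ in~\eqref{stable} gives $Y\simeq X\times_{K(\Pi)}K(P)$.
By Lemma~\ref{splitting}(2),
\[
X\simeq W\times_{K(\Pi/c)}K(\Pi)
\qquad\text{and}\qquad
Y\simeq W\times_{K(\Pi/c)}K(P).
\]
So $X\equiv Y$ by Lemma~\ref{presburger}.
\end{proof}

\section{Conclusion}

For finite structures with admissible sorts, equivalence, identification and first-order indistinguishability all coincide.
For simply connected types of finite type with positive weights, Theorem~\ref{B} measures the gap between the first and the last by a failure of cancellation.
Several questions remain.
\begin{itemize}
\item What is the classification without positive weights?
Proposition~\ref{key} constrains a type modulo its inert classes, while our sufficient condition is stated modulo its Gottlieb classes.
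\item Is there a form of Theorem~\ref{B} for structures with several sorts?
\item Which finite complexes with infinite fundamental group are determined by their theories?
\item Can Theorem~\ref{A} be proved constructively, inside univalent foundations?
\end{itemize}

\end{document}
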